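\documentclass[11pt]{amsart}
\usepackage[a4paper, total={6.5in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfx}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\HH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sco}{\mathrm{sc}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\coker}{coker}

\title{Rational cohomology of the discriminant complement of $T_{p,q,r}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Betti numbers of the complement of the discriminant of the cusp singularity $x^p+y^q+z^r+xyz=0$, for every $p,q,r$, by stratifying Looijenga's model of this space.
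\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)$ be an isolated hypersurface singularity. Its \emph{discriminant complement} is the locus of non-singular fibres in a small ball in the base of the miniversal deformation. The following is known about these spaces and their close relatives:
\begin{itemize}
\item simple singularities: the rational cohomology is given in \cite{Arn} for $A_n$ and in \cite{Bri} for the other types, and a finite complex computing the integral cohomology is constructed in \cite{Sal};
\item the limit over all singularities in $k$ variables: the cohomology is that of $\Omega^{2k}S^{2k+1}$ by \cite{Vas}, so rationally it is that of a circle;
\item cusp singularities: the discriminant complement is described as an orbit space in \cite{Loo81}, and its fundamental group is presented in \cite{vdL};
\item related orbit spaces: the cohomology of some affine Artin groups is computed in \cite{CMS}, and that of toric arrangements of finite root systems is studied in \cite{Leh}, \cite{Moc}, \cite{Ber}.
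\end{itemize}
In this paper we extend the computation of Arnold and Brieskorn to the whole family of hypersurface cusp singularities
$$T_{p,q,r}:\quad x^p+y^q+z^r+xyz=0,\qquad \tfrac1p+\tfrac1q+\tfrac1r<1 .$$
We know of no earlier computation for any member of this family. The base of the miniversal deformation has dimension $n=p+q+r-2$. The answer involves the following polynomials.

\begin{dfx}
Let $[m]=1+t+\dots+t^{m-1}$, with $[0]=0$. We set
$$a_0=1,\qquad a_m=(1+t)[m]\ \ (m\ge1),\qquad a_m=0\ \ (m<0),\qquad c_m=a_m-a_{m-1}.$$
Thus $c_0=1$, $c_1=t$ and $c_m=t^{m-1}+t^m$ for $m\geq 2$. We put $b_m=c_m$ for $m$ even and $b_m=0$ for $m$ odd. Finally, $\nu$ equals $4$ if $p,q,r$ are all even, $1$ if exactly one of them is even, and $2$ otherwise.
\end{dfx}

\begin{thm}\label{thm:main}
The Poincar\'e polynomial of the discriminant complement of $T_{p,q,r}$ is $P_A+P_{DE}$, where
\begin{align*}
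P_A={}&1+t+\nu\,(t^{n-1}+t^n)+t^5(1+t)[p-2][q-2][r-2],\\
P_{DE}={}&t^4c_{p-2}c_{q-2}c_{r-2}+t^6a_{p-3}a_{q-3}a_{r-3}\\
&+\sum_{\mathrm{cyc}}\Big(a_{p-2}a_{q-2}\sum_{k\ge4\text{ even}}t^{2k}c_{r+2-2k}+b_{p-2}b_{q-2}\sum_{k\ge3\text{ odd}}t^{2k}c_{r+2-2k}\Big)\\
&+\sum_{\mathrm{sym}}\big(t^7b_{p-2}a_{q-3}b_{r-4}+t^8a_{p-2}a_{q-3}a_{r-5}\big).
\end{align*}
The outer sums run over the three cyclic permutations, respectively all six permutations, of $(p,q,r)$.
\end{thm}

For the three minimal cusps this gives
\begin{align*}
T_{2,3,7}:&\quad (1+t)(1+t^8+4t^9),\\
T_{2,4,5}:&\quad (1+t)(1+2t^7+6t^8),\\
T_{3,3,4}:&\quad (1+t)(1+t^5+2t^6+2t^7).
\end{align*}

By \cite{Loo81}, the discriminant complement is homotopy equivalent to a space $U$ built from the root system of the tree $S$ with three arms of lengths $p,q,r$. The faces of the fundamental chamber stratify $U$, with one stratum for each subdiagram $J\subset S$ of finite type. We group the strata as
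$$U=U^\circ\sqcup (U\setminus U^\circ),$$
where
\begin{itemize}
\item $U^\circ$ is the open subset on which all components of $J$ have type $A$;
\item $U\setminus U^\circ$ is the closed subset on which $J$ has a component of type $D$ or $E$.
\end{itemize}
In Section 2 we give the homology of these spaces a second grading, by \emph{weight}. The \emph{excess} of a class is its degree minus its weight. The closed part is treated in Section 3 and the open part, which takes most of the work, in Section 4.

\begin{thm}\label{thm:DE}
All classes in $H_\bullet(U,U^\circ)$ have even excess, and the Poincar\'e polynomial is $P_{DE}$.
\end{thm}

\begin{thm}\label{thm:A}
All classes in $H_\bullet(U^\circ)$ have even excess, and the Poincar\'e polynomial is $P_A$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The boundary map of the pair $(U,U^\circ)$ preserves the weight and lowers the degree by one. It therefore changes the parity of the excess, and vanishes by Theorems \ref{thm:DE} and \ref{thm:A}.
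\end{proof}

\begin{rem}
The discriminant complement has no rational cohomology in degrees $2,3,4$. Its fifth Betti number is $1$ if $p,q,r\ge3$ and $0$ otherwise. When $p,q,r$ all tend to infinity, the total Betti number is asymptotic to $64pqr$, while each individual Betti number stabilizes. The stable series is
$$1+t+\frac{t^5(1+t)+(t^6+6t^8)(1+t)^3}{(1-t)^3}.$$
For the series $A_n$ and $D_n$, as well as for the limit in \cite{Vas}, it is just $1+t$.
\end{rem}

\begin{rem}
Theorems \ref{thm:DE} and \ref{thm:A} also hold when $S$ has type $D$ or $E$. Then $U$ is the space of regular semisimple conjugacy classes in the simply connected group. For $E_6$, $E_7$, $E_8$ we obtain
$$1+t+t^5+2t^6,\qquad 1+t+3t^6+4t^7,\qquad 1+t+2t^7+3t^8,$$
in agreement with the Euler characteristic $(-1)^n$ found in \cite{Moc}.
\end{rem}

\section{Preliminaries}

Here we describe $U$ and its strata, and collect the tools used in the later sections. Homology is taken with complex coefficients, and exterior algebras are complexified.

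\subsection{Looijenga's model}

Write $(p_1,p_2,p_3)=(p,q,r)$. The tree $S$ has a central vertex $0$ and three arms, the $i$-th of which has $p_i-1$ further vertices. The first of these is called $i$, and the last is the \emph{leaf} of the arm. Except in the algebraic statements of Sections 4.2 and 4.3, we assume that $p_i\ge2$ and $\sum 1/p_i\neq1$, so that the Cartan matrix is invertible.

Let $\h=\R^S$. Its coordinates are the simple roots $\alpha_s$, and its standard basis is denoted by $\varpi_s$. The coroots $\alpha_s^\vee$ span a lattice $Q^\vee\subset\Z^S$, and we set
$$T=\h/Q^\vee,\qquad Z=\Z^S/Q^\vee\subset T .$$
Let $W$ be the Weyl group and $\mathcal T\subset\h$ the interior of the Tits cone. The \emph{mirror} of a real root $\alpha$ is the set of $(x,y)\in T\times\mathcal T$ with $\alpha(x)\in\Z$ and $\alpha(y)=0$. We define
$$U=(T\times\mathcal T\setminus\text{mirrors})/W .$$
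It is a complex manifold of dimension $n$, with local coordinate $x+iy$.

\begin{thm}[{\cite[Chapter III]{Loo81}}; see also \cite{vdL} and {\cite[Section 1.5]{HK}}]
If $\sum1/p_i<1$, the discriminant complement of $T_{p,q,r}$ is homotopy equivalent to $U$.
\end{thm}

For $J\subset S$, let $J^\perp\subset\h$ be the common kernel of the $\alpha_s$, $s\in J$, and let $F_J\subset J^\perp$ be the cone on which the other simple roots are positive. The cones $F_J$ with $J$ of finite type form a fundamental domain for $W$ on $\mathcal T$, and the points of $F_J$ have stabilizer $W_J$ \cite[Proposition 3.12]{Kac}. Hence $U$ is the disjoint union of the strata
$$U(J)=F_J\times (T\setminus\text{mirrors of }W_J)/W_J .$$
This is a toric version of the cell decomposition dual to the complex of \cite{Sal}; compare \cite{MS}.

For $Y\subset S$ of finite type, the union $U_Y=\bigcup_{J\subset Y}U(J)$ is open in $U$. It is also open in
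$$M_Y=(T\times\h\setminus\text{mirrors of }W_Y)/W_Y .$$
The strata of $M_Y$ differ from those of $U_Y$ only in that $F_J$ is replaced by a larger open convex cone in $J^\perp$. Corresponding unions of strata therefore have the same compactly supported cohomology, and we may compute in $M_Y$.

For a diagram $I$ of finite type we write $\Omega_I$, $T_I$, $Z_I$, $Q_I^\vee$ for the analogues of $U$, $T$, $Z$, $Q^\vee$ built from $I$ alone, and $\rho_I$ for half the sum of the positive roots. The closed stratum $\Sigma_I\subset\Omega_I$ is an open alcove, so it is a cell of dimension $|I|$. It is oriented by the invariant form
$$\delta_I\,dx,\qquad \delta_I(x)=\prod_{\alpha>0}\sin\pi\alpha(x).$$

\subsection{Weights}

For a locally closed union of strata $L\subset U$ we put
$$\HH_k(L)=H_c^{2n-k}(L).$$
If $L=L'\setminus L''$ with $L''\subset L'$ open, this is $H_k(L',L'')$ by Poincar\'e duality. The same notation is used in $\Omega_I$, with $|I|$ in place of $n$.

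Fix an integer $\theta>1$ congruent to $1$ modulo a sufficiently divisible integer. The map $\psi(x,y)=(\theta x,y)$ is a proper self-map of $(T\times\mathcal T)/W$ over $\mathcal T/W$. It commutes with translation by $Z$ and sends the union of the mirrors into itself. Since $H_c^\bullet(L)$ is cohomology relative to the mirrors, $\psi$ acts on $\HH_\bullet(L)$, compatibly with all long exact sequences of open and closed subsets. The \emph{weight $w$ part} is the generalized eigenspace for $\theta^{n-w}$.

The next lemma is the counterpart of the Hodge-theoretic purity of toric arrangements \cite{Loo93}.

\begin{lm}\label{lm:pure}
If $Y$ has finite type, then $H_k(U_Y)$ has weight $k$.
\end{lm}

\begin{proof}
We show that $\psi$ has the single eigenvalue $\theta^{i-n}$ on $H^i_c$ of the complement of the mirrors of $W_Y$ in $T\times\h\cong(\C^*)^n$. By the choice of $\theta$, every component of an intersection of mirrors contains a torsion point fixed by $\psi$. It is thus a smaller torus with a map of the same kind. The claim is clear when nothing is removed. If we remove the components of the mirrors one at a time, each step gives an exact sequence
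$$H_c^{i-1}(M'')\to H_c^i(M)\to H_c^i(M'),$$
where $M=M'\setminus M''$ and $M''$ is a similar complement of dimension $n-1$. The claim follows by induction.
\end{proof}

By induction on $|J|$, all eigenvalues on $\HH_\bullet(U(J))$ are non-negative powers of $\theta$. In particular, $\psi$ acts on the line $H_c^{|I|}(\Sigma_I)$ by $\theta^{\epsilon(I)}$ for an integer $\epsilon(I)\geq 0$. This line has homological degree $|I|$ and excess $\epsilon(I)$.

\subsection{Central characters}

The group $Z$ acts on every stratum, so $\HH_\bullet(L)=\bigoplus_\kappa\HH_\bullet(L)_\kappa$, where $\kappa$ runs over the characters of $Z$. We write a character as $\kappa=\sum\kappa_s\alpha_s$, where $\kappa_s\in\Q/\Z$ and $2\kappa_s$ equals the sum of the $\kappa_u$ over the neighbours $u$ of $s$. Let $\mathcal L_\kappa$ be the corresponding local system on $\h/\Z^S$.

\begin{lm}\label{lm:product}
Let $Y=I\sqcup I'$ have finite type, with no edge between $I$ and $I'$. Let $L\subset\Omega_I$ be a locally closed union of strata, and let $L_Y$ be the union of the $U(J)$, $J\subset Y$, for which $J\cap I$ indexes a stratum of $L$. If $\supp\kappa\not\subset Y$, then $\HH_\bullet(L_Y)_\kappa=0$. Otherwise
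$$\HH_\bullet(L_Y)_\kappa\cong\HH_\bullet(L)_{\kappa|_I}\otimes H_\bullet(F;\mathcal L_\kappa),\qquad F=\big((I^\perp/\Z^{S\setminus I})\times I^\perp\setminus\text{mirrors of }W_{I'}\big)/W_{I'},$$
naturally in $L$ and compatibly with degrees and weights.
\end{lm}

\begin{proof}
The $\kappa$-part is computed on the torus $\h/\Z^S$, with coefficients in $\mathcal L_\kappa$. The subtorus $Y^\perp/\Z^{S\setminus Y}$ acts by translations. If $\supp\kappa\not\subset Y$, then $\mathcal L_\kappa$ is non-trivial on its orbits, and the cohomology vanishes.

Otherwise, replace $\Z^S$ by the sublattice $Q_I^\vee\oplus\Z^{S\setminus I}$. This gives a cover $L\times F$ with group $Z_I$. An element of $Z_I$ is represented by a vector in $\Z^I$, whose projection to $I^\perp$ along $Q_I^\vee\otimes\R$ lies in $Y^\perp$. So it acts on $F$ by a translation isotopic to the identity, and taking invariants gives the formula.
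\end{proof}

\begin{lm}\label{lm:stratum}
The space $\HH_\bullet(U(J))_\kappa$ is zero unless $\kappa\equiv\rho_J$ modulo the root lattice. In that case it is $\Lambda(J^\perp)$, shifted in degree by $|J|$, and all its classes have excess $\epsilon(J)$.
\end{lm}

\begin{proof}
Apply Lemma \ref{lm:product} with $Y=I=J$ and $L=\Sigma_J$. Translation by a coweight $\varpi$ multiplies $\delta_J$ by $(-1)^{2\rho_J(\varpi)}$, so $Z_J$ acts on $H_c^\bullet(\Sigma_J)$ through $\rho_J$.
\end{proof}

In particular, only characters with $2\kappa=0$ occur. Read from the leaf inwards, such a character takes the values $\kappa_{\rm leaf},0,\kappa_{\rm leaf},\dots$ along each arm. The condition at the centre leaves the following non-trivial possibilities:
\begin{itemize}
\item[(a)] $p_i$ and $p_j$ are even, and $\supp\kappa$ consists of the vertices of arms $i$ and $j$ at odd distance from $0$;
\item[(b)] $p,q,r$ are odd, and $\supp\kappa$ consists of all vertices at even distance from $0$.
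\end{itemize}
Together with $\kappa=0$, these are $\nu$ characters.

\subsection{Homological lemmas}

Let $B_m$ be the space of unordered configurations of $m$ points in $\C^*$. Let $\eta$ be the local system on $B_m$ pulled back, by the product of the points, from the one on $\C^*$ with monodromy $-1$.

These spaces arise as follows. Suppose that $s_1,\dots,s_m$ are the vertices of a path ending at a leaf. In the coordinates $u_l=\exp 2\pi i(\alpha_{s_1}+\dots+\alpha_{s_l})$, the reflections at $s_2,\dots,s_m$ generate the permutations of the $u_l$, and their mirrors are the diagonals.

\begin{lm}\label{lm:conf}
The Poincar\'e polynomials of $H_\bullet(B_m)$ and $H_\bullet(B_m;\eta)$ are $a_m$ and $b_m$. The map $\sigma:H_\bullet(B_{m-1})\to H_\bullet(B_m)$ which adds a fixed point near one end of $\C^*$ is injective, and its cokernel has Poincar\'e polynomial $c_m$.
\end{lm}

\begin{proof}
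The Leray spectral sequence of the inclusion of the ordered configuration space in $(\C^*)^m$ is a sum over set partitions \cite{Tot}, and it degenerates by purity; see \cite[Section 3]{Bib}. Braid groups have no rational cohomology above degree $1$ \cite{Arn}, so only blocks of size $1$ and $2$ contribute to the $\mathfrak S_m$-invariants. We obtain the $m$-point part of the free graded-commutative algebra on $H^\bullet(\C^*)$, respectively $H^\bullet(\C^*;\eta)=0$, for single points, and on $H^\bullet(\C^*)[-1]$ for pairs. The generating series are
$$\frac{(1+tx)(1+tx^2)}{(1-x)(1-t^2x^2)}=\sum a_mx^m,\qquad \frac{1+tx^2}{1-t^2x^2}=\sum b_mx^m .$$
The injectivity of $\sigma$ holds for any connected open manifold \cite{McD}.
\end{proof}

\begin{lm}\label{lm:typeA}
Let all components of $Y$ have type $A$, and let $2\kappa=0$ and $J_0=\supp\kappa\subset Y$.
\begin{enumerate}
\item We have $H_\bullet(U_Y)_\kappa\cong\Lambda(Y^\perp)\otimes\bigotimes_IH_\bullet(\Omega_I)_{\kappa|_I}$, where $I$ runs over the components of $Y$. The factor of a component $A_{m-1}$ has Poincar\'e polynomial $[m]$ if $\kappa|_I=0$, and $t^{m-1}$ otherwise.
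\item For $J_0\subset Y'\subset Y$, the map $H_\bullet(U_{Y'})_\kappa\to H_\bullet(U_Y)_\kappa$ is surjective.
\end{enumerate}
\end{lm}

\begin{proof}
The tensor decomposition is Lemma \ref{lm:product} with $I'=\emptyset$. For $I=A_{m-1}$, the space $(\Omega_I/Z_I)\times\C^*$ is the quotient of $B_m$ by the rotations of order dividing $m$. These act trivially on homology, so (1) follows from Lemma \ref{lm:conf} after division by $1+t$.

By Lemma \ref{lm:stratum}, the weight $n$ part of $\HH_\bullet(U(J))_\kappa$ is a line in degree $n$ if $\rho_J\equiv\kappa$ and $\epsilon(J)=0$, and is zero otherwise. So $\dim H_n(U_Y)_\kappa$ counts the subsets $J\subset Y$ with these two properties. By (1) there is exactly one. It is $J_0$, because $J_0$ is a union of components $A_1$, and $\psi$ has degree $1$ on the alcove of $A_1$. Hence $H_\bullet(U_Y,U_{J_0})_\kappa$ has positive excess. By Lemma \ref{lm:pure}, $H_\bullet(U_{J_0})_\kappa$ surjects onto $H_\bullet(U_Y)_\kappa$, which proves (2).
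\end{proof}

\section{Strata of type $D$ and $E$}

Let $I\subset S$ be a connected subdiagram of type $D$ or $E$, and let $m_i$ be the number of vertices of arm $i$ outside $I$. We denote by $U[I]$ the union of the strata $U(J)$ such that $I$ is a component of $J$. These sets partition $U\setminus U^\circ$.

\subsection{The homology of $U[I]$}

We apply Lemma \ref{lm:product} with $L=\Sigma_I$, taking for $Y$ the complement of the neighbours of $I$. Then $F=B_{m_1}\times B_{m_2}\times B_{m_3}$, and $\kappa$ must agree with $\rho_I$ on $I$. This determines $\kappa$.

If the coefficient of $2\rho_I$ at the end of $I$ on arm $i$ is even, then $\kappa$ vanishes on the rest of the arm, and $\mathcal L_\kappa$ is trivial on $B_{m_i}$. If it is odd, then $\kappa$ exists only for even $m_i$, and $\mathcal L_\kappa$ restricts to $\eta$. The coefficients in \cite{Bou} and Lemma \ref{lm:conf} give Table \ref{tb}, whose last column is justified in Lemma \ref{lm:eps}.

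\begin{table}[ht]\caption{The strata $U[I]$.}\label{tb}\centering
\begin{tabular}{l|c|c|l|c}
$I$&Arms&$2\rho_I$ at the three ends&Poincar\'e polynomial&$\epsilon(I)$\\
\hline
$D_l$, $l\equiv0,1\ (4)$&$(2,2,l-2)$&$\binom l2,\ \binom l2,\ 2l-2$&$t^l\,a_{m_1}a_{m_2}a_{m_3}$&$l\bmod 2$\\
$D_l$, $l\equiv2,3\ (4)$&$(2,2,l-2)$&$\binom l2,\ \binom l2,\ 2l-2$&$t^l\,b_{m_1}b_{m_2}a_{m_3}$&$l\bmod 2$\\
$E_6$&$(2,3,3)$&$22,\ 16,\ 16$&$t^6a_{m_1}a_{m_2}a_{m_3}$&$2$\\
$E_7$&$(2,3,4)$&$49,\ 34,\ 27$&$t^7b_{m_1}a_{m_2}b_{m_3}$&$0$\\
$E_8$&$(2,3,5)$&$136,\ 92,\ 58$&$t^8a_{m_1}a_{m_2}a_{m_3}$&$0$
\end{tabular}
\end{table}

\subsection{The boundary maps}

\begin{lm}\label{lm:boundary}
Let $(I,I')$ be $(D_{2k+1},D_{2k})$ with $k\geq2$, or $(E_6,D_5)$, where $I'=I\setminus\{s\}$ and $s$ lies on arm $i$. The boundary map $\HH_\bullet(U[I])\to\HH_{\bullet-1}(U[I'])$ is a non-zero multiple of $\sigma$, applied to the factor of arm $i$.
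\end{lm}

\begin{proof}
We first work in $\Omega_I$. The strata of $I$ and $I'$ form the complement of the mirrors in the open mapping cylinder of $T_I/W_{I'}\to T_I/W_I$. So the boundary map is the pull-back
$$H_c^{|I|}(\Sigma_I)\longrightarrow H_c^{|I|}\big((T_I\setminus\text{mirrors of }W_{I'})/W_{I'}\big).$$
The space on the right is a $\Sigma_{I'}$-bundle over a circle. It is oriented by $\delta_{I'}dx$, because the coefficient of $2\rho_{I'}$ next to $s$ is even. The preimage of $\Sigma_I$ consists of the alcoves $w\Sigma_I$, where $w$ runs over the minimal representatives of $W_{I'}\backslash W_I$, and $\delta_{I'}$ is positive on each of them. The degree of the map is therefore
\begin{equation}\label{eq:degree}
\sum_w(-1)^{\ell(w)}=\frac{W_I(x)}{W_{I'}(x)}\Big|_{x=-1},
\end{equation}
where $W_I(x)$ is the length generating polynomial. The quotient equals $(1+x+\dots+x^{2k})(1+x^{2k})$ in the first case and $(1+x+\dots+x^8)(1+x^4+x^8)$ in the second. So the degree is $2$ or $3$.

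In homological terms, the class of $\Sigma_I$ is sent to a non-zero multiple of the class of $\Sigma_{I'}$ tensored with the class of a point of the circle. By Lemma \ref{lm:product}, we now tensor with the homology of $B_{m_1}\times B_{m_2}\times B_{m_3}$ and include into $U[I']$. Inside $I'^\perp$, the subspace $I^\perp$ is given by $\alpha_s=0$, which says that the first point on arm $i$ stays fixed. This is the map $\sigma$.
\end{proof}

\begin{lm}\label{lm:eps}
The values of $\epsilon(I)$ are those in Table \ref{tb}. In particular, $H_\bullet(U,U^\circ)$ has weights at least $4$.
\end{lm}

\begin{proof}
Let $I$ be $D_{2k}$, $E_7$ or $E_8$, of rank $l$. Near the origin, $\Omega_I$ looks like the complement of the complexified reflection hyperplanes modulo $W_I$. There each stratum is a cell of dimension $2l-|J|$. The incidence number between the cells of $I$ and $I'=I\setminus\{s\}$ is again \eqref{eq:degree}, by the same count with chambers in place of alcoves; see also \cite{Sal}.

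All degrees of $W_I$ are even, so $W_I(x)$ vanishes to order $l$ at $-1$, whereas $W_{I'}(x)$ vanishes to order at most $l-1$. Hence the cell of $I$ is a cocycle. Extension by zero gives a class in $H_c^l(\Omega_I)$ whose restriction generates $H_c^l(\Sigma_I)$, and Lemma \ref{lm:pure} yields $\epsilon(I)=0$.

For the pairs in Lemma \ref{lm:boundary}, the boundary map is non-zero and lowers the excess by one, so $\epsilon(I)=\epsilon(I')+1$. Finally, the weights of $\HH_\bullet(U[I])$ are at least $|I|-\epsilon(I)\ge4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:DE}}

We add the sets $U[I]$ to $U^\circ$ in the following groups, so that every partial union is open.

\emph{Types $D_4$, $D_5$ and $E_6$.} These subdiagrams are indexed by the proper subsets $A\subsetneq\{1,2,3\}$ of arms along which $D_4$ is extended. The term indexed by $A$ in the spectral sequence of this group is
$$\bigotimes_{i\in A}H_\bullet(B_{p_i-3})\otimes\bigotimes_{i\notin A}H_\bullet(B_{p_i-2}),$$
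with degree shifted by $4+|A|$ and excess $|A|$. By Lemma \ref{lm:boundary}, the components of $d_1$ are non-zero multiples of $\sigma$. Using $d_1^2=0$, we can rescale the terms so that the complex becomes the tensor product of the three injections $\sigma$, with the term $A=\{1,2,3\}$ left out.

Its homology consists of the product of the three cokernels, in excess $0$, and a copy of the missing term, in excess $2$. Further differentials vanish by parity. The contribution is
$$t^4c_{p-2}c_{q-2}c_{r-2}+t^6a_{p-3}a_{q-3}a_{r-3}.$$

\emph{Types $D_{2k}$ and $D_{2k+1}$ along one arm, for $k=3,4,\dots$} The boundary map is injective. Its cokernel has excess $0$. For the third arm it contributes $t^{2k}c_{r+2-2k}$, multiplied by $a_{p-2}a_{q-2}$ if $k$ is even and by $b_{p-2}b_{q-2}$ if $k$ is odd.

\emph{Type $E_7$, and then type $E_8$.} These have excess $0$, and Table \ref{tb} gives the last sum in $P_{DE}$.

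Every group has even excess, so the boundary maps between the groups vanish and the contributions add up. \qed

\section{Strata of type $A$}

For a non-empty $X\subset\{0,1,2,3\}$, put $U^X=U_{S\setminus X}$. The sets $U^0,U^1,U^2,U^3$ cover $U^\circ$, and their intersections are the $U^X$. By Lemma \ref{lm:pure}, the Mayer--Vietoris spectral sequence degenerates at the second page. Thus the excess $k$ part of $H_\bullet(U^\circ)_\kappa$ is the $k$-th homology of the complex
\begin{equation}\label{eq:MV}
k\longmapsto\bigoplus_{|X|=k+1}H_\bullet(U^X)_\kappa .
\end{equation}

\subsection{Non-trivial characters}

\begin{prop}\label{prop:kappa}
If $\kappa$ has order $2$, then $H_\bullet(U^\circ)_\kappa$ has even excess and Poincar\'e polynomial $t^{n-1}+t^n$.
\end{prop}

\begin{proof}
Only the sets $X$ disjoint from $\supp\kappa$ contribute.

In case (a), say with $p,q$ even, the complex is $H_\bullet(U^{03})_\kappa\to H_\bullet(U^0)_\kappa\oplus H_\bullet(U^3)_\kappa$. Let $I$ be the union of the first two arms, without the centre. By Lemma \ref{lm:typeA}, $H_\bullet(\Omega_I)_\kappa$ and $H_\bullet(\Omega_{I\cup\{0\}})_\kappa$ are spanned by classes $\tau$ and $\tau'$ of degrees $p+q-2$ and $p+q-1$. By Lemma \ref{lm:product}, the three terms are
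$$\tau\otimes H_\bullet(B_1\times B_{r-1}),\qquad \tau\otimes H_\bullet(B_r),\qquad \tau'\otimes H_\bullet(B_{r-1}).$$
The map to the last one is surjective by Lemma \ref{lm:typeA}(2). It kills $\tau\otimes[\mathrm{pt}]\otimes H_\bullet(B_{r-1})$, since $H_{p+q-2}(\Omega_{I\cup\{0\}})_\kappa=0$, and by dimension this is the whole kernel. The kernel maps to the middle term by $\sigma$. So the homology is $\tau\otimes\coker\sigma$, of excess $0$ and with polynomial $t^{p+q-2}c_r=t^{n-1}+t^n$.

In case (b) we have $X\subset\{1,2,3\}$, and $\kappa$ is non-zero on every component of $S\setminus X$. By Lemma \ref{lm:typeA}, $H_\bullet(U^X)_\kappa$ is free over $\Lambda(\varpi_i:i\in X)$ on a class $g_X$ of degree $n-|X|$. The map to $H_\bullet(U^{X\setminus\{i\}})_\kappa$ is surjective and linear over $\Lambda(\varpi_j:j\in X\setminus\{i\})$, and it kills $g_X$ for reasons of degree.

The complex is thus the tensor product of the three projections $\Lambda(\varpi_i)\to\C\varpi_i$, with the term $X=\emptyset$ left out. Its homology has one class of weight $n$ and excess $0$, and one of weight $n-3$ and excess $2$.
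\end{proof}

\subsection{A model for the trivial character}

We now allow any triple $d=(p_1,p_2,p_3)$ of positive integers. If some $p_i$ equals $1$, the tree $S=S(d)$ is a path.

A \emph{realization} of $S$ is a vector space $\h$ with vectors $\alpha_s^\vee$ and linear forms $\alpha_s$ whose pairings give the Cartan matrix. In the realization $\h^\ad$ the roots are a basis of the dual space, and in $\h^\sco$ the coroots are a basis. These two are isomorphic unless $S$ is affine, that is, unless $d$ is a permutation of $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

For an edge $e=\{s,u\}$ and any $X\subset\{0,1,2,3\}$, set
$$R_e=(\alpha_s^\vee-\alpha_u^\vee)\wedge\Lambda(e^\perp),\qquad \Lambda_X=\Lambda\h\Big/\sum_{e\cap X=\emptyset}R_e,\qquad C_k(\h)=\bigoplus_{|X|=k+1}\Lambda_X\quad(k\geq0).$$
The alternating sum of the projections makes $C_\bullet(\h)$ a complex. We call the degree in $\Lambda\h$ the weight. For $X\ne\emptyset$ and $Y=S\setminus X$, the space $\h$ is the direct sum of $Y^\perp$ and the spans of the coroots of the components $I$ of $Y$. Therefore
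\begin{equation}\label{eq:tensor}
\Lambda_X\cong\Lambda(Y^\perp)\otimes\bigotimes_I\Lambda[I],
\end{equation}
where $\Lambda[I]$ is the space $\Lambda_\emptyset$ formed for the path $I$ alone.

The two realizations can be treated together. Define a space $V$ with a basis $(x_s)_{s\in S}$ and linear forms $\phi_e$ by
\begin{itemize}
\item[(ad)] $V=(\h^\ad)^*$, \ $x_s=\alpha_s$, \ $\phi_e=\alpha_s^\vee-\alpha_u^\vee$;
\item[(sc)] $V=\h^\sco$, \ $x_s=\alpha_s^\vee$, \ $\phi_e=\alpha_s+\alpha_u$.
\end{itemize}
In case (ad) we identify $\Lambda^w\h$ with $\Lambda^{n-w}V$ by contraction with a volume form. In both cases
$$R_e=\iota_{\phi_e}(x_s\wedge x_u\wedge\Lambda V).$$
We write $\Lambda_X^m(d)$ for the part of $\Lambda_X$ coming from $\Lambda^mV$. The \emph{holes} of a monomial $x_J=\bigwedge_{s\in J}x_s$ are the vertices outside $J$, and their number $n-m$ is its \emph{depth}. So the weight equals the depth in case (ad), and equals $m$ in case (sc).

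\begin{lm}\label{lm:push}
Let $u_1,\dots,u_k$, $k\ge2$, be a path in $S\setminus X$ such that $u_k$ has valence $1$ and $u_2,\dots,u_{k-1}$ have valence $2$ in $S$. Suppose that $u_1$ is the only hole of $x_J$ on this path. Then, in $\Lambda_X$, the monomial $x_J$ is a combination of the monomials obtained by moving this hole to $u_k$, or to a neighbour $v\in J\setminus\{u_2\}$ of $u_1$.
\end{lm}

\begin{proof}
Put $\gamma_i=1+\lambda i$. In case (ad), choose $\lambda$ with $\sum\gamma_i=0$ and let $\phi=\sum\gamma_i\alpha_{u_i}^\vee$. In case (sc), choose $\lambda$ with $\sum(-1)^i\gamma_i=0$ and let $\phi=\sum\gamma_i\alpha_{u_i}$. Then $\phi$ is a combination of the forms $\phi_e$ along the path, so $\iota_\phi x_{J\cup\{u_1\}}=0$ in $\Lambda_X$. We have $\phi(x_{u_1})=1$, and $\phi(x_v)=0$ unless $v$ is $u_1$, $u_k$ or a neighbour of $u_1$ off the path.
\end{proof}

\begin{lm}\label{lm:path}
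Let $S$ be a path and $m<n$. Then $\Lambda^m_\emptyset$ is spanned by the monomials with a hole at a prescribed end of $S$. Consequently $\dim\Lambda_\emptyset^m\le1$ for all $m$.
\end{lm}

\begin{proof}
Modulo those monomials, Lemma \ref{lm:push} moves the hole nearest to the prescribed end away from it. When the hole reaches another hole or the other end, the monomial becomes zero. The second claim follows by induction on $n$.
\end{proof}

\begin{prop}\label{prop:model}
The space $\Lambda[A_{m-1}]$ has Poincar\'e polynomial $[m]$. For $\kappa=0$, the complex \eqref{eq:MV} is $C_\bullet(\h^\ad)$.
\end{prop}

\begin{proof}
By Lemma \ref{lm:typeA}, $H_\bullet(U^X)_0$ is a quotient of $H_\bullet(U_\emptyset)=\Lambda\h$. For an edge $e=\{s,u\}$, the space $H_1(\Omega_e)_0$ is a line. The invertible function $\prod_\alpha(1-\exp 2\pi i\alpha)$, taken over the six roots of $A_2$, has the same winding number $\pm2$ along the loops $\alpha_s^\vee$ and $\alpha_u^\vee$. Hence $\alpha_s^\vee-\alpha_u^\vee$ maps to zero, and $R_e$ maps to zero in $H_\bullet(U_e)_0$.

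We obtain compatible surjections $\Lambda_X\to H_\bullet(U^X)_0$, and likewise $\Lambda[I]\to H_\bullet(\Omega_I)_0$. The latter is bijective by Lemmas \ref{lm:path} and \ref{lm:typeA}(1). The former is then bijective by \eqref{eq:tensor}.
\end{proof}

Let $\{i,j,k\}=\{1,2,3\}$ and put
$$N_k=\ker(\Lambda_{0ij}\to\Lambda_{ij}),\qquad N^i=\ker(\Lambda_{0i}\to\Lambda_i).$$
Since $\Lambda_{0123}=\Lambda_{123}$, the complex $C_\bullet$ is quasi-isomorphic to its subcomplex
$$N_1\oplus N_2\oplus N_3\longrightarrow N^1\oplus N^2\oplus N^3\longrightarrow\Lambda_0,$$
the quotient being the cone of an isomorphism. Here $N_k$ is the image of $R_{\{0,k\}}$, and $N^i$ is the sum of the images of $N_j$ and $N_k$. The first map identifies the two images of each $N_k$. It follows that $H_3(C_\bullet)=0$, that $H_0(C_\bullet)=\Lambda_\emptyset$, and that $H_1(C_\bullet)$ is a quotient of the space $K$ in the exact sequence
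\begin{equation}\label{eq:syz}
0\to K\to N_1\oplus N_2\oplus N_3\to\Lambda_0\to\Lambda_\emptyset\to0 .
\end{equation}
Our aim is to show that $H_1(C_\bullet(\h^\ad))=0$.

\subsection{Lengthening the arms}

Fix $m$ and one of the two cases. The inclusions $V(d)\subset V(d+\ee_i)$ preserve the relations. They make $\Lambda^m_X=\bigoplus_d\Lambda_X^m(d)$ a $\Z^3$-graded module over $\mathcal O=\C[z_1,z_2,z_3]$, and all the maps above are $\mathcal O$-linear. This device resembles edge stabilization for graph braid groups \cite{ADK}. We will use both cases, because lengthening an arm preserves $n-w$ in case (ad) and preserves $w$ in case (sc).

\begin{lm}\label{lm:free}
The modules $\Lambda^m_0$, $\Lambda^m_{0ij}$ and $\Lambda^m_{ij}$ are free. The first is generated in depth at most $1$, and $N_k$ is generated in depth at most $3$.
\end{lm}

\begin{proof}
Reducing modulo $(z_1,z_2,z_3)$ kills the monomials with a hole at the leaf of an arm. By Lemma \ref{lm:push} we may then move the outermost hole of any arm inwards, until it reaches $0$ or a vertex of $X$.

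So $\Lambda_0$ is generated by the monomials with holes in $\{0\}$. The other two modules are generated by those with holes in $\{0,i,j\}$, where the hole $i$ requires $p_i\ge3$, and similarly for $j$. In $\Lambda_{ij}$ with $p_k\ge2$, one more application of the lemma, to the path from $0$ along arm $k$, removes the hole $0$.

Now sum over all $m$, and let $f(1)=1$ and $f(p)=2p-2$ for $p\ge2$. In degree $d$, the free modules on these generators have dimensions
$$2p_1p_2p_3,\qquad 2p_kf(p_i)f(p_j),\qquad (p_k+1)f(p_i)f(p_j).$$
By \eqref{eq:tensor} and Proposition \ref{prop:model}, these are the dimensions of $\Lambda_0(d)$, $\Lambda_{0ij}(d)$ and $\Lambda_{ij}(d)$. So the three modules are free. In particular, $N_k$ is a direct summand of $\Lambda_{0ij}$.
\end{proof}

\begin{lm}\label{lm:H0}
Let $m\ge2$, and in case (sc) assume $m\le3$. If $S(d)$ is not a path and $n-m\ge2$, then $\Lambda^m_\emptyset(d)=0$.
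\end{lm}

\begin{proof}
Suppose first that $n-m=2$. The $n-1$ forms $\phi_e$ are independent. Indeed, in case (ad) a relation would be a null vector of the Cartan matrix whose entries sum to zero, and the entries of a null vector all have the same sign. In case (sc) we have $n\le5$, so the roots are independent.

Identify $\Lambda^{n-2}V$ with $\Lambda^2V^*$. A linear function on $\Lambda^m_\emptyset(d)$ is then an alternating form $\omega$ on $V^*$ such that $\omega(\phi_e,\cdot)\in\langle x_s,x_u\rangle$ for every edge $e=\{s,u\}$. As $\omega(\phi_e,\phi_e)=0$, we get $\omega(\phi_e,\cdot)=\gamma_ey_e$ for a scalar $\gamma_e$, where $y_e=x_s+x_u$ in case (ad) and $y_e=x_s-x_u$ in case (sc).

Let $e\ne e'$ be edges with a common vertex, written first in both. Then $\phi_{e'}(y_e)=\phi_e(y_{e'})=2$, so $\gamma_e=-\gamma_{e'}$. The three edges at the centre force $\gamma_e=0$ there, and hence everywhere. So the radical of $\omega$ contains a hyperplane, and $\omega=0$.

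For $n-m\ge3$ we use induction. By Lemma \ref{lm:free}, $\Lambda^m_\emptyset(d)$ is spanned by the images of the spaces $\Lambda^m_\emptyset(d-\ee_i)$. Such a space vanishes if $p_i\ge3$. If $p_i=2$, choose $j$ with $p_j\ge3$, which is possible since $n\ge5$. By Lemma \ref{lm:path}, $\Lambda^m_\emptyset(d-\ee_i)$ is the image of $\Lambda^m_\emptyset(d-\ee_i-\ee_j)$. The map from the latter to $\Lambda^m_\emptyset(d)$ factors through $\Lambda^m_\emptyset(d-\ee_j)=0$.
\end{proof}

\begin{lm}\label{lm:gen}
For every $m$ in case (ad), and for $m\le3$ in case (sc), the module $H_1(C_\bullet)$ is generated in depth at most $3$.
\end{lm}

\begin{proof}
By \eqref{eq:syz} and Lemma \ref{lm:free}, it suffices to show that $\Tor_2^{\mathcal O}(\Lambda^m_\emptyset,\C)$ vanishes in every degree $d$ with $n-m\ge4$. For $m\le1$ the module $\Lambda^m_\emptyset$ is free of rank one, so let $m\ge2$.

Let $M$ be the quotient of $\Lambda^m_\emptyset$ which keeps only the degrees $d'$ for which $S(d')$ is a path. By Lemma \ref{lm:path} and Proposition \ref{prop:model}, $M(d')$ is a line for every path with at least $m$ vertices, and the maps between these lines are isomorphisms.

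The $l$-th term of the Koszul complex in degree $d$ involves depth $n-m-l$. By Lemma \ref{lm:H0}, the map from the Koszul complex of $\Lambda^m_\emptyset$ to that of $M$ is bijective for $l\le2$, and it is surjective for $l=3$. So the two complexes have the same second homology.

Since $n\ge6$, some $p_i$ is at least $3$. Lowering this $p_i$ by one does not affect whether a tree is a path. Hence every map $z_i$ in the Koszul complex of $M$ in degree $d$ is bijective, and this complex is exact.
\end{proof}

\begin{prop}\label{prop:H1}
We have $H_1(C_\bullet(\h^\ad))=0$ for every $d$.
\end{prop}

\begin{proof}
\emph{Step 1: $n\le6$ and weight at most $3$.} Here $\h^\ad\cong\h^\sco$. If $S$ is a path, some vertex $i$ is absent. Then $\Lambda_{X\cup\{i\}}=\Lambda_X$, and $C_\bullet$ has no higher homology. Otherwise $S$ is $D_4$, $D_5$, $D_6$ or $E_6$, so $H_\bullet(U)$ has excess $0$ by Lemma \ref{lm:pure}. By Lemma \ref{lm:eps}, it agrees with $H_\bullet(U^\circ)$ in weights at most $3$. Proposition \ref{prop:model} now gives $H_1=0$ in these weights.

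\emph{Step 2: $\h^\sco$ and weight at most $3$.} For $m\le3$, Lemma \ref{lm:gen} shows that $H_1$ is generated in degrees with $n\le m+3\le6$. By Step 1, it vanishes for all $d$.

\emph{Step 3: $\h^\ad$ and weight at most $3$.} Only the affine diagrams remain. Let $\widehat\h$ be the realization of dimension $n+1$ with independent roots and independent coroots \cite[Chapter 1]{Kac}. It contains $\h^\sco$ as a hyperplane, and $\h^\ad=\widehat\h/\langle v\rangle$, where $v$ is a positive combination of the coroots. By \eqref{eq:tensor}, there is an exact sequence of weight pieces
$$0\to C_\bullet(\h^\sco)_w\to C_\bullet(\widehat\h)_w\to C_\bullet(\h^\sco)_{w-1}\to0 .$$
So $H_1(C_\bullet(\widehat\h))=0$ in weights at most $3$.

We conclude with an algebraic version of the Leray--Hirsch argument of \cite{PS}. Choose a linear form $\rho$ with $\rho(\alpha_s^\vee)=1$ for all $s$. The operators $\iota_\rho$ and $v\wedge$ preserve every $R_e$, and their anticommutator is $\rho(v)\ne0$. Hence $C_\bullet(\h^\ad)=C_\bullet(\widehat\h)/\big(v\wedge C_\bullet(\widehat\h)\big)$ is a direct summand of $C_\bullet(\widehat\h)$.

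\emph{Step 4: all weights.} In case (ad) the depth is the weight. By Lemma \ref{lm:gen}, $H_1$ is generated by its classes of weight at most $3$, and these vanish by Step 3.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

By Proposition \ref{prop:kappa}, the non-trivial characters contribute $(\nu-1)(t^{n-1}+t^n)$, in even excess. By Propositions \ref{prop:model} and \ref{prop:H1}, the trivial character contributes $H_0(C_\bullet)$ in excess $0$ and $H_2(C_\bullet)$ in excess $2$.

By Lemma \ref{lm:H0}, $H_0(C_\bullet)=\Lambda_\emptyset$ vanishes in weights $2,\dots,n-2$. In weights $0$ and $n$ there are no relations. In weights $1$ and $n-1$ it is the quotient of an $n$-dimensional space by $n-1$ independent vectors, one for each edge. Its Poincar\'e polynomial is therefore $1+t+t^{n-1}+t^n$.

The Euler characteristic now determines $H_2(C_\bullet)$. By \eqref{eq:tensor}, the terms of $C_\bullet$ have the following Poincar\'e polynomials, up to permuting the arms:
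\begin{align*}
\Lambda_0&:\ (1+t)[p][q][r],\\
\Lambda_{01}&:\ (1+t)^2[p-1][q][r],&\Lambda_1&:\ (1+t)[p-1][q+r],\\
\Lambda_{012}&:\ (1+t)^3[p-1][q-1][r],&\Lambda_{12}&:\ (1+t)^2[p-1][q-1][r+1].
\end{align*}
The terms $\Lambda_{0123}$ and $\Lambda_{123}$ cancel. Using the identities
$$(1+t)[r]=[r+1]+t[r-1],\qquad (1+t)[q][r]=[q+r]+t[q-1][r]+t[q][r-1],$$
the alternating sum becomes
\begin{multline*}
(1+t)[p][q][r]-t\sum_{\mathrm{cyc}}[r-1]\big([p][q]-t^2[p-2][q-2]\big)\\
=1+t+t^{n-1}+t^n+t^3(1+t)[p-2][q-2][r-2].
\end{multline*}
To check the last equality, multiply by $(1-t)^3$ and compare the coefficients of $1$, $t^p$, $t^{p+q}$ and $t^{p+q+r}$.

Thus the weights of $H_2(C_\bullet)$ have generating polynomial $t^3(1+t)[p-2][q-2][r-2]$. These classes have excess $2$, so they contribute $t^5(1+t)[p-2][q-2][r-2]$ to the Poincar\'e polynomial of $U^\circ$. Adding the three contributions gives $P_A$. \qed

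\end{document}
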